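\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Overlapping conformal IFS are almost never weakly separated]{Overlapping self-conformal IFS are almost never weakly separated}
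\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Kolossv\'ary, Rams and Simon proved that a topologically generic conformal iterated function system (IFS) on the line is either strongly separated or fails the weak separation property. We show that the exceptions to this dichotomy form a $\sigma$-porous set, so that they are negligible in measure as well as in category. This holds in the spaces of conformal IFSs on the line and of holomorphic IFSs in the plane. It also holds in every transversal family on the line, where the almost everywhere statement was known for similarities. In analytic families on the line and holomorphic families in the plane no transversality is needed: almost every weakly separated member has only the overlaps shared by the whole family. A version in $\R^d$ gives Assouad dimension $d$. The exceptional set can have full Hausdorff dimension.
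\end{abstract}
\maketitle

\section{Informal statement}\label{sec:informal}

Let $V\subset\R^d$ be bounded, open and convex, let $m\geq2$ and fix $0<\alpha\leq1$. By a \emph{conformal IFS} on $V$ we mean a tuple $\cS=(S_1,\dots,S_m)$ of injective $\mathcal C^{1+\alpha}$ maps with $\overline{S_k(V)}\subset V$, such that $DS_k(x)$ is a multiple of an orthogonal matrix and
\[
\beta\leq\|DS_k(x)\|\leq\rho\qquad(x\in V,\ 1\leq k\leq m)
\]
for some $0<\beta\leq\rho<1$. Its attractor is the non-empty compact set $\Lambda=\bigcup_kS_k(\Lambda)$. For a finite word $u=u_1\dots u_n$ put $S_u:=S_{u_1}\circ\dots\circ S_{u_n}$ and $u^-:=u_1\dots u_{n-1}$. We use three standard notions. The system $\cS$
\begin{enumerate}[(i)]
\item has an \texttt{exact overlap} if $S_u|_\Lambda=S_v|_\Lambda$ for two different words $u,v$;
\item has the \texttt{Strong Separation Property (SSP)} if the sets $S_k(\Lambda)$ are pairwise disjoint;
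\item has the \texttt{Weak Separation Property (WSP)} \cite{LN,Ze,AKT} if the cardinality of
\[
\Phi(x,r):=\big\{S_u|_\Lambda:\ \diam S_u(\Lambda)\leq r<\diam S_{u^-}(\Lambda),\ S_u(\Lambda)\cap B(x,r)\neq\emptyset\big\}
\]
is bounded uniformly in $x\in\Lambda$ and $r>0$.
\end{enumerate}
We say that $\cS$ \texttt{overlaps heavily} if the WSP fails and the Assouad dimension $\dim_{\rm A}\Lambda$ equals $d$. We call $\cS$ \texttt{exceptional} if it violates the dichotomy
\begin{equation}\label{eq:dich}
\text{the SSP holds}\quad\text{OR}\quad\cS\text{ overlaps heavily and has no exact overlaps.}
\end{equation}

B\'ar\'any, Kolossv\'ary, Rams and Simon \cite{BKRS} showed that on the line the exceptional systems form a set of first category. Such a set may still have full measure. We ask whether a randomly chosen non-linear system can be exceptional, and what role transversality and the dimension of the ambient space play in the answer.

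\medskip
\noindent\textbf{Informal statement.} Suppose that a system has one overlap which changes of the parameter can undo, in every direction and to some finite order. Then, unless the parameter lies in a $\sigma$-porous set, the system overlaps heavily. On the line a single direction is enough. As a consequence, for systems on the line and holomorphic systems in the plane with $\dim_{\rm H}\Lambda<d$,
\[
\text{almost surely, failure of the SSP}\ \Longrightarrow\ \mathcal H^{\dim_{\rm H}\Lambda}(\Lambda)=0\ \text{ and }\ \dim_{\rm A}\Lambda=d.
\]
The precise statements follow in Section~\ref{sec:results}.

\section{Further motivation and main results}\label{sec:results}

Recall that $\dim_{\rm A}\Lambda$ is the infimum of those $s$ for which, with some constant $C$, every set $\Lambda\cap B(x,R)$ can be covered by $C(R/r)^s$ balls of radius $r<R$. Heavy overlaps affect Hausdorff measure through the following result of Angelevska, K\"aenm\"aki and Troscheit.

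\begin{theorem}[{\cite[Theorem 3.1]{AKT}}]\label{thm:AKT}
Let $\Lambda\subset\R^d$ be the attractor of a conformal IFS and $s=\dim_{\rm H}\Lambda$. Then $\mathcal H^s(\Lambda)>0$ if and only if $\Lambda$ is Ahlfors $s$-regular.
\end{theorem}

An Ahlfors $s$-regular set has Assouad dimension $s$. So if $\cS$ overlaps heavily and $\dim_{\rm H}\Lambda<d$, then $\mathcal H^{\dim_{\rm H}\Lambda}(\Lambda)=0$. On the line, failure of the WSP already implies $\dim_{\rm A}\Lambda=1$ \cite{FHOR,AKT}. For $d\geq2$ it does not imply $\dim_{\rm A}\Lambda=d$, even for similarities; see \cite{FHOR} and Garc\'ia \cite{Ga}.

Self-similar sets with zero Hausdorff measure in their dimension were found by Solomyak \cite{So}. Peres, Simon and Solomyak \cite{PSS} proved that they occur for almost every overlapping parameter in transversal self-similar families, and outlined a higher dimensional version. For non-linear maps we have the following theorem, which is our starting point. Here $\Theta^m_{\beta,\rho}(X)$ is the space of $m$-tuples of $\mathcal C^{1+\alpha}$ self-maps of a compact interval $X$ with $\beta\leq|S_k'|\leq\rho$, where $0<\beta<\rho<1$.

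\begin{theorem}[{\cite[Theorems 2.6 and 2.12]{BKRS}}]\label{thm:BKRS}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For $m>2$, the exceptional systems are of first category in $\Theta^m_{\beta,\rho}(X)$.
\item In a transversal family of conformal IFSs on the line the exceptional parameters are of first category. If the family is self-similar, they also have zero Lebesgue measure.
\end{enumerate}
\end{theorem}

More recently, Simon and Xiao \cite{SX} studied the multiplicity of codings in transversal self-similar families. Feng and Rapaport \cite{FR} and K\"aenm\"aki \cite{Ka} obtained the Hausdorff dimension of typical holomorphic systems through exponential separation. That condition does not decide whether the WSP holds or whether the Hausdorff measure is positive.

We measure exceptional sets by directional porosity; see \cite{Za} for background.

\begin{definition}
Let $Y$ be a normed space and $H\subset Y$ a linear subspace. A set $E\subset Y$ is \texttt{porous at $\lambda\in E$ in direction $h$} if
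\[
\limsup_{t\downarrow0}\ t^{-1}\dist(\lambda+th,E)>0.
\]
It is \texttt{$H$-porous} if at each of its points it is porous in some direction $h\in H$. A countable union of such sets is \texttt{$\sigma$-$H$-porous}. When $H=Y=\R^p$ we say \texttt{$\sigma$-porous}.
\end{definition}

A $\sigma$-porous subset of $\R^p$ is of first category and has zero Lebesgue measure, see Fact~\ref{fact:small}.

\subsection{Typical self-conformal IFSs on the line and in the plane}

Let $V$ be a bounded open interval or a bounded convex domain in $\CC$. Let $Y$ be the Banach space of $m$-tuples of $\mathcal C^{1+\alpha}$ functions on $\overline V$, real valued in the first case and holomorphic on $V$ in the second. Let $H\subset Y$ consist of the tuples of polynomials. Denote by $\Theta$ the open set of those $\cS\in Y$ for which every $S_k$ maps $\overline V$ injectively into $V$ and $0<|S_k'|<1$ on $\overline V$.

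\begin{theorem}\label{thm:space}
The exceptional systems in $\Theta$ form a $\sigma$-$H$-porous set.
\end{theorem}

\begin{corollary}\label{cor:space}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $F\supset H$ be a topological vector space continuously included in $Y$. Then the exceptional systems are of first category in $\Theta\cap F$, with the topology of $F$.
\item Let $\mathcal R=\big(\sum_{n\geq0}\xi_{k,n}x^n\big)_{k=1}^m$ be a random power series which converges almost surely in $Y$, and whose coefficients are independent and have densities on $\R$, respectively $\CC$. Then for \emph{every} $\cS\in Y$, almost surely $\cS+\mathcal R$ is not an exceptional member of $\Theta$.
\end{enumerate}
\end{corollary}

By (b), the dichotomy \eqref{eq:dich} is prevalent in the sense of Hunt, Sauer and Yorke \cite{HSY}. By (a) it is generic in $\mathcal C^r$ for every $1<r\leq\infty$ and in the usual Banach spaces of analytic maps. The case $F=Y$ contains Theorem~\ref{thm:BKRS}(a). Indeed, the systems with $S_k(X)\subset\operatorname{int}X$ and $\beta<|S_k'|<\rho$ form an open subset of $Y$. This subset is dense in $\Theta^m_{\beta,\rho}(X)$, as one sees from convex combinations with the affine maps of slope $\pm(\beta+\rho)/2$ fixing the midpoint of $X$. The proofs are in Section~\ref{sec:space}.

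\subsection{Transversal families of conformal IFSs on the line}

Let $\Sigma:=\{1,\dots,m\}^{\mathbb N}$. For a family $\{\cS^\lambda\}$ of conformal IFSs and $\ii,\jj\in\Sigma$ write
\[
\Pi_\lambda(\ii):=\lim_{n\to\infty}S^\lambda_{i_1\dots i_n}(x),\qquad f_{\ii,\jj}(\lambda):=\Pi_\lambda(\jj)-\Pi_\lambda(\ii).
\]
An \texttt{overlap at $\lambda$} is a pair $\ii\neq\jj$ with $f_{\ii,\jj}(\lambda)=0$. The SSP fails exactly when there is an overlap, and then there is one with $i_1\neq j_1$.

\begin{theorem}\label{thm:trans}
Let $B\subset\R^p$ be a compact ball and let $\cS^\lambda$, $\lambda\in B$, be conformal IFSs on an interval $V$, with common constants $\beta,\rho$. Assume that $\lambda\mapsto\Pi_\lambda(\ii)$ is $\mathcal C^1$ for each $\ii\in\Sigma$, and that
\begin{equation}\label{eq:trans}
i_1\neq j_1,\quad f_{\ii,\jj}(\lambda)=0\quad\Longrightarrow\quad\nabla f_{\ii,\jj}(\lambda)\neq0.
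\end{equation}
Then the set of exceptional parameters is $\sigma$-porous. In particular, its Lebesgue measure is zero.
\end{theorem}

In \cite{BKRS} transversality means that, for some $\zeta>0$ and all $i_1\neq j_1$, the inequality $|f_{\ii,\jj}|<\zeta$ implies $\|\nabla f_{\ii,\jj}\|>\zeta$. Every transversal family of that paper satisfies our assumptions once its maps are extended affinely to a neighbourhood of $X$. So Theorem~\ref{thm:trans} removes self-similarity from Theorem~\ref{thm:BKRS}(b) and adds no hypothesis. Not even continuity of $\lambda\mapsto\cS^\lambda$ is assumed. The proof is in Section~\ref{sec:trans}.

\subsection{Families without transversality}

Both theorems come from one principle, valid in every dimension. Let $U$ be an open subset of a normed space $Y$, and let $H\subset Y$ be a linear subspace. If $Y$ is finite dimensional, we always take $H=Y$. We call $\{\cS^\lambda\}_{\lambda\in U}$ a \texttt{H\"older family} if, locally in $\lambda$, its members are conformal IFSs on a common domain $V$ and $\lambda\mapsto S_k^\lambda$ is H\"older continuous into $\mathcal C^1(V,\R^d)$.

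\begin{definition}\label{def:unfold}
An overlap $(\ii,\jj)$ at $\lambda_0$ \texttt{unfolds} if
\[
f_{\ii,\jj}(\lambda_0+h)=P(h)+o(\|h\|^q)\qquad(h\to0)
\]
for a continuous homogeneous polynomial $P\colon Y\to\R^d$ of some degree $q\geq1$, where either $P(H)=\R^d$, or $d=1$ and $P(H)\neq\{0\}$.
\end{definition}

\begin{theorem}\label{thm:main}
In a H\"older family of conformal IFSs in $\R^d$, the parameters at which some overlap unfolds but the system does not overlap heavily form a $\sigma$-$H$-porous set. If at every parameter all overlaps with $i_1\neq j_1$ unfold, then the set of exceptional parameters is $\sigma$-$H$-porous.
\end{theorem}

The proof is in Section~\ref{sec:main}. Now let $U\subset\R^p$ and $d=1$, or let $U\subset\CC^p$ and $\R^d=\CC$. We call the family \texttt{analytic} if $U$ is connected and, for each $\lambda_0$, the maps $(\lambda,x)\mapsto S_k^\lambda(x)$ are real analytic, respectively holomorphic, near $\{\lambda_0\}\times\overline V$. An overlap is \texttt{persistent} if $f_{\ii,\jj}\equiv0$ on $U$.

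\begin{corollary}\label{cor:analytic}
In any analytic family, for all $\lambda$ outside a $\sigma$-porous set,
\[
\text{every overlap at $\lambda$ is persistent}\quad\text{\rm OR}\quad\cS^\lambda\text{ overlaps heavily.}
\]
If there is no persistent overlap, for instance if one member of the family has the SSP, then the set of exceptional parameters is $\sigma$-porous.
\end{corollary}

\begin{proof}
Fix $\lambda_0$ and let $W$ be the $\eps$-neighbourhood of $\overline V$ in $\CC$, with $\eps$ small. For complex $\lambda$ close to $\lambda_0$ the maps $S_k^\lambda$ are uniform holomorphic contractions of $W$ into itself. Hence $\Pi_\lambda(\ii)$ is a uniform limit of holomorphic functions of $\lambda$, and $f_{\ii,\jj}$ is analytic. At an overlap which is not persistent, the Taylor series of $f_{\ii,\jj}$ has a first non-zero homogeneous term $P$. In the complex case $P$ maps onto $\CC$. So the overlap unfolds and Theorem~\ref{thm:main} applies.
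\end{proof}

The absence of persistent overlaps is the non-degeneracy condition that Hochman \cite{Ho} introduced to study dimension. As an example take $(\lambda z,\lambda z+1)$ with $\lambda\in\CC$, $0<|\lambda|<1$, which has the SSP for $|\lambda|<1/2$. For almost every $\lambda$ in the whole connectedness locus, the attractor has Assouad dimension $2$. If in addition $|\lambda|<2^{-1/2}$, it has zero Hausdorff measure in its dimension. Compare \cite{So}, where planar families are treated by transversality. In the same way, \eqref{eq:dich} holds for almost every $m$-tuple of orientation preserving contracting similarities of the plane, whatever the ratios.

\subsection{Application to translation families in $\R^d$}

\begin{corollary}\label{cor:translation}
Let $\cS$ be a conformal IFS in $\R^d$ and $\rho_k:=\sup_V\|DS_k\|$. Suppose that $\rho_k+\rho_l<1$ for all $k\neq l$. Let $U\subset(\R^d)^m$ be the open set of those $\lambda$ for which $(S_k+\lambda_k)_{k=1}^m$ is a conformal IFS on $V$. Then the exceptional parameters in $U$ form a $\sigma$-porous set.
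\end{corollary}

For similarities one can enlarge $V$ and so take all of $(\R^d)^m$. In that case the new information is that $\dim_{\rm A}\Lambda=d$, with no condition on the orthogonal parts. The inequality has to be strict, since every member of the family $(x/2+\lambda_1,x/2+\lambda_2)$ is exceptional. The proof is at the end of Section~\ref{sec:main}.

\subsection{Sharpness}

The next theorem, proved in Section~\ref{sec:examples}, shows that Theorem~\ref{thm:trans} cannot be improved to a universal bound on the dimension of the exceptional set. It also shows that for $d\geq2$ the surjectivity of $P$ cannot be dropped, and that Corollary~\ref{cor:analytic} is false for real analytic families in $\R^d$.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(a)]
\item There is a $\mathcal C^\infty$ family of four similarities of the line, parametrised by an open interval and transversal with $\zeta=1/14$, in which the parameters that have the WSP but not the SSP form a set of Hausdorff dimension $1$.
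\item For each $d\geq2$ there is a family of self-similar IFSs in $\R^d$, affine in the parameter, such that $Df_{\ii,\jj}$ has rank $d-1$ at every overlap, and every member has the WSP, fails the SSP and satisfies $\dim_{\rm A}\Lambda<d$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether \eqref{eq:dich} holds for almost every tuple of contracting similarities of $\R^d$, $d\geq3$, when the linear parts vary as well and $\rho_k+\rho_l\geq1$ is allowed. In the plane, orientation reversing maps are covered by Theorem~\ref{thm:main} and Corollary~\ref{cor:translation}, but not by Theorem~\ref{thm:space} or Corollary~\ref{cor:analytic}.
\end{remark}

\section{Preliminaries}

\subsection{Symbolic notation and distortion}

We write $\sigma$ for the left shift, $\ii|n:=i_1\dots i_n$, $\one:=111\dots$, and $|u|$ for the length of $u$. Words may be empty. The relation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. Let $x_*$ be the fixed point of $S_1$ and put
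\[
x_u:=S_u(x_*)=\Pi(u\one),\qquad D_u:=DS_u(x_*),\qquad r_u:=\|D_u\|\leq\rho^{|u|}.
\]
Then $x_{u1}=x_u$ and $D_{u1}=D_uD_1$. In a family we write $x_u(\lambda)$, $D_u(\lambda)$, $r_u(\lambda)$. We often use that the operator norm is multiplicative on similarity matrices and is invariant under conjugation by them.

Compare the factors of $DS_u(x)$ and $DS_u(y)$ in the chain rule. Since the product $\prod_{l\geq0}(1+C\rho^{\alpha l}|x-y|^\alpha)$ is $1+O(|x-y|^\alpha)$, we get, uniformly in $u$ and $x,y\in V$,
\begin{equation}\label{eq:bd}
\begin{split}
DS_u(y)&=DS_u(x)\big(I+O(|y-x|^\alpha)\big),\\
S_u(y)-S_u(x)&=DS_u(x)\big(y-x+O(|y-x|^{1+\alpha})\big).
\end{split}
\end{equation}
In particular $\|DS_u(x)\|\asymp r_u$ and $r_{uv}\asymp r_ur_v$. If $\Lambda$ is not a singleton, then it has no isolated points, and \eqref{eq:bd} gives $\diam S_u(\Lambda)\asymp r_u$.

We also need the first variation of $\Pi$. If $\cS$ and $\cS+h$ are conformal IFSs on $V$, then
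\begin{equation}\label{eq:var}
\Pi_{\cS+h}(\ii)-\Pi_{\cS}(\ii)=\sum_{n\geq1}DS_{\ii|(n-1)}(y_{n-1})\,h_{i_n}(y_n)+O\big(\|h\|_{\mathcal C^1}^{1+\alpha}\big)
\end{equation}
as $h\to0$, where $y_n:=\Pi_\cS(\sigma^n\ii)$. Indeed, $\Delta_n:=\Pi_{\cS+h}(\sigma^n\ii)-y_n$ satisfies $|\Delta_n|\leq\|h\|_\infty/(1-\rho)$. Hence
\[
\Delta_{n-1}=h_{i_n}(y_n)+DS_{i_n}(y_n)\Delta_n+O\big(\|h\|_{\mathcal C^1}^{1+\alpha}\big),
\]
and \eqref{eq:var} follows by iteration.

\subsection{Porous sets}

The first fact is standard.

\begin{fact}\label{fact:small}
Let $H$ be separable and let $E\subset Y$ be $\sigma$-$H$-porous.
\begin{enumerate}[\rm(a)]
\item If $F\supset H$ is a topological vector space continuously included in $Y$, then $E\cap F$ is of first category in $F$.
\item There are Borel sets $G_l$ and vectors $h_l\in H\setminus\{0\}$, $l\in\mathbb N$, such that $E\subset\bigcup_lG_l$ and $G_l$ has zero length on every line parallel to $h_l$.
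\end{enumerate}
\end{fact}

\begin{proof}
We may assume that $E$ is $H$-porous. Every neighbourhood in $F$ of a point $\lambda\in E\cap F$ contains a point $\lambda+th$ outside the closure $\overline E$ of $E$ in $Y$. So $E\cap F$ is nowhere dense in $F$.

For $\lambda\in\overline E$ the number $\limsup_{t\downarrow0}t^{-1}\dist(\lambda+th,E)$ is a $1$-Lipschitz function of $h$. Let $\{h_l\}$ be dense in $H\setminus\{0\}$, and let $G_l$ be the Borel set of those $\lambda\in\overline E$ for which this number is positive at $h=h_l$. These sets cover $E$. On a line parallel to $h_l$, no point of $G_l$ is a Lebesgue density point of $G_l$.
\end{proof}

\begin{fact}\label{fact:zero}
If $(\ii,\jj)$ unfolds at $\lambda_0\in E$ and $f_{\ii,\jj}$ vanishes on $E$, then $E$ is porous at $\lambda_0$ in a direction from $H$. Consequently, if all overlaps with $i_1\neq j_1$ unfold, then the parameters with an exact overlap form a $\sigma$-$H$-porous set.
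\end{fact}

\begin{proof}
Take $h\in H$ with $P(h)\neq0$. Then $f_{\ii,\jj}(\lambda_0+th')\neq0$ for all small $t>0$ and all $h'$ in a fixed ball about $h$. This is the first claim.

In an exact overlap we may cancel the common prefix of the two words. If one word becomes empty, then $\Lambda$ is a singleton and $S_1|_\Lambda=S_2|_\Lambda$. So the parameters with an exact overlap are covered by the countably many sets
\begin{equation}\label{eq:EO}
E_{u,v}:=\{\lambda:\ S^\lambda_u|_{\Lambda^\lambda}=S^\lambda_v|_{\Lambda^\lambda}\},\qquad u_1\neq v_1.
\end{equation}
For every $\om\in\Sigma$ the function $f_{u\om,v\om}$ vanishes on $E_{u,v}$, and the first claim applies.
\end{proof}

\subsection{A sufficient condition for heavy overlaps}

Closeness of two non-linear maps is a condition in infinitely many variables. We replace it with a condition on values and derivatives at the single point $x_*$.

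\begin{definition}
For $e\in\R^d$ and $\eps>0$, two words $(u,v)$ form an \texttt{$(e,\eps)$-pair} if
\[
\|D_u^{-1}D_v-I\|<\eps\quad\text{and}\quad|D_u^{-1}(x_v-x_u)-e|<\eps.
\]
The system \texttt{approximates all translations} if it has an $(e,\eps)$-pair for all $e$ and $\eps$. Equivalently, it has one for all rational $e$ and $\eps$.
\end{definition}

\begin{prop}\label{prop:heavy}
A conformal IFS which approximates all translations overlaps heavily.
\end{prop}

The proof composes almost coinciding maps at widely separated scales. This idea goes back to Bandt and Graf \cite{BG} and Zerner \cite{Ze}, and was applied to Assouad dimension in \cite{FHOR,Ga,AKT}.

\begin{proof}
We claim that for all $e_1,\dots,e_n\in\R^d$ and $\eps>0$ there are words $u,v_1,\dots,v_n$ such that
\begin{equation}\label{eq:pattern}
r_u<\eps\quad\text{and}\quad(u,v_l)\text{ is an $(e_l,\eps)$-pair for }1\leq l\leq n.
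\end{equation}
For $n=0$ any long word $u$ will do. Assume the claim for $n$, and let $e_1,\dots,e_{n+1}$ be given. Implied constants below depend only on $\cS$ and on these vectors. Take $u,v_1,\dots,v_n$ satisfying \eqref{eq:pattern} with a small $\eta$ in place of $\eps$.

Let $g$ be any word and $M:=DS_g(x_u)$, so that $D_{gu}=MD_u$. As $|x_{v_l}-x_u|=O(r_u)$, it follows from \eqref{eq:bd} that
\[
D_{gv_l}=M\big(I+O(\eta^\alpha)\big)D_{v_l},\qquad x_{gv_l}-x_{gu}=M\big(x_{v_l}-x_u+O(r_u\eta^\alpha)\big).
\]
Thus, uniformly in $g$,
\begin{equation}\label{eq:prefix}
(gu,gv_l)\text{ is an $(e_l,O(\eta^\alpha))$-pair for }1\leq l\leq n.
\end{equation}

Put $u':=1^Lu$, $y:=x_{u'}$ and $s:=|y-x_*|$. Then $s=O(r_1^L)$ and $r_{u'}\asymp r_1^Lr_u$. Fix $L$ so large that $s^\alpha<\eta$ and $s^{1+\alpha}<\eta r_{u'}$. Let $(a,b)$ be a $(D_{u'}e_{n+1},\eta r_{u'})$-pair. By \eqref{eq:bd}, both $DS_a(y)$ and $DS_b(y)$ have the form $D_a(I+O(\eta))$, and
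\begin{align*}
S_b(y)-S_a(y)&=x_b-x_a+(D_b-D_a)(y-x_*)+O(r_as^{1+\alpha})\\
&=D_a\big(D_{u'}e_{n+1}+O(\eta r_{u'})\big).
\end{align*}
Hence $(au',bu')$ is an $(e_{n+1},O(\eta))$-pair. Use \eqref{eq:prefix} with $g=a1^L$. For small $\eta$, the words $gu,gv_1,\dots,gv_n,bu'$ satisfy \eqref{eq:pattern} for $n+1$. This proves the claim.

Let the $e_l$ run through $\{1,\dots,N\}^d$ and take $\eps=1/4$. We obtain $N^d$ points $x_{v_l}\in\Lambda$ in a ball of radius $2\sqrt d\,Nr_u$, with mutual distances at least $r_u/2$. Since $N$ is arbitrary, $\dim_{\rm A}\Lambda=d$.

In particular $\Lambda$ is not a singleton, so $\diam S_v(\Lambda)\geq cr_v$ for all $v$ and some $0<c<1$. Take distinct $e_1,\dots,e_n$ with $|e_l|\leq c/8$. Choose $\eps<c/8$ so small that \eqref{eq:pattern} forces the $x_{v_l}$ to be distinct. With $r:=cr_u/4$ we have $x_{v_l}\in B(x_u,r)$ and $\diam S_{v_l}(\Lambda)>r$. Append the symbol $1$ to $v_l$ until the diameter first becomes at most $r$. The resulting maps belong to $\Phi(x_u,r)$ and have distinct values $x_{v_l}$ at $x_*$. So $\#\Phi(x_u,r)\geq n$, and the WSP fails.
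\end{proof}

\section{Unfolding overlaps, proof of Theorem~\ref{thm:main}}\label{sec:main}

We follow the plan of the density point argument of Peres, Simon and Solomyak \cite{PSS}, see also \cite[Appendix A]{BKRS}. Near an overlap one finds two small cylinders of almost equal size, and then moves the parameter until they are in the required position. For non-linear maps the derivatives cannot be matched by arithmetic with fixed ratios, and Fact~\ref{fact:match} takes the place of that step. On the line the parameter may move the cylinders in one direction only, and Facts~\ref{fact:extreme} and~\ref{fact:side} deal with this.

The dependence on the parameter enters through the following property. It says that under a small perturbation a deep cylinder is, up to a negligible error, only translated. This point of view is familiar from the limit geometries used by Moreira and Yoccoz \cite{MY}.

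\begin{definition}\label{def:stable}
Let $E\subset U$ and let $w$ be a word. The family is \texttt{stable on $E$ with prefix $w$} if the following holds. Suppose that $\lambda_n\to\lambda_0$, all in $E$, and that $g_n$ are words beginning with $w$ such that $|g_n|\,\|\lambda_n-\lambda_0\|^\gamma\to0$ for every $\gamma>0$. Then
\[
\|D_{g_n}(\lambda_n)-D_{g_n}(\lambda_0)\|+\sup_{\om,\ta\in\Sigma}\big|f_{g_n\om,g_n\ta}(\lambda_n)-f_{g_n\om,g_n\ta}(\lambda_0)\big|=o\big(r_{g_n}(\lambda_0)\big).
\]
\end{definition}

A non-empty prefix is needed only in Section~\ref{sec:trans}.

\begin{lemma}\label{lem:holder}
A H\"older family is stable on $U$ with the empty prefix.
\end{lemma}

\begin{proof}
Write $S,\Pi$ for the objects at $\lambda_0$ and $\widetilde S,\widetilde\Pi$ for those at $\lambda_n$. Let $\theta_n$ be the $\mathcal C^1$ distance between the two systems. Then $\theta_n\to0$ and $|g_n|\theta_n^\alpha\to0$. By induction on the length of $g$,
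\[
|\widetilde S_g(\tilde y)-S_g(y)|\leq\rho^{|g|}|\tilde y-y|+\theta_n/(1-\rho).
\]
In particular $|\widetilde\Pi-\Pi|\leq\theta_n/(1-\rho)$. If $|\tilde y-y|\leq\theta_n/(1-\rho)$, then corresponding factors of $D\widetilde S_{g_n}(\tilde y)$ and $DS_{g_n}(y)$ differ by $O(\theta_n^\alpha)$. The factors of the latter have norm at least $\beta$, so
\[
\|D\widetilde S_{g_n}(\tilde y)-DS_{g_n}(y)\|\leq\|DS_{g_n}(y)\|\big((1+C\theta_n^\alpha)^{|g_n|}-1\big)=o\big(r_{g_n}(\lambda_0)\big).
\]
This bounds the first term in Definition~\ref{def:stable}. For the second, apply it under the integral in
\[
f_{g\om,g\ta}=\int_0^1DS_g\big((1-t)\Pi(\om)+t\Pi(\ta)\big)\,dt\cdot\big(\Pi(\ta)-\Pi(\om)\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Let a family of conformal IFSs be stable on $E$ with prefix $w$. Consider the parameters in $E$ which have an unfolding overlap $(\ii,\jj)$ with $\ii$ and $\jj$ both beginning with $w$. For all of them outside a $\sigma$-$H$-porous set, the system approximates all translations.
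\end{prop}

\begin{proof}
We use three facts, whose proofs are given in Subsection~\ref{sec:facts}. The first concerns a single conformal IFS in $\R^d$.

\begin{fact}\label{fact:match}
Let $u_n,v_n$ be words such that $r_{u_n}\asymp r_{v_n}\asymp\delta_n\to0$ and $x_{u_n},x_{v_n}$ tend to the same point. For every $\eps>0$ there are words $a,b$, independent of $n$, such that
\[
\|D_{u_na}^{-1}D_{v_nb}-I\|<\eps\qquad\text{for infinitely many }n.
\]
\end{fact}

The other two concern the line. Call an overlap $(\ii,\jj)$ \texttt{extreme} if each of $\ii$ and $\jj$ has a shift which $\Pi$ maps to $\min\Lambda$ or $\max\Lambda$.

\begin{fact}\label{fact:extreme}
Let $d=1$. The parameters with an extreme unfolding overlap form a $\sigma$-$H$-porous set.
\end{fact}

\begin{fact}\label{fact:side}
Let $d=1$ and let $(\ii,\jj)$ be an overlap which is not extreme. There are words $a_0,b_0$, a number $c>0$, and sequences $k_n,l_n$ and $\delta_n\to0$, such that $r_{\ii|k_n}\asymp r_{\jj|l_n}\asymp\delta_n$ and
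\[
\max S_{(\jj|l_n)b_0}(\Lambda)\leq\min S_{(\ii|k_n)a_0}(\Lambda)-c\delta_n.
\]
\end{fact}

Fix rational $e$ and $\eps>0$. Let $E'$ be the set of parameters in $E$ which have no $(e,\eps)$-pair and which have an overlap as in the statement, required not to be extreme if $d=1$. By Fact~\ref{fact:extreme} it suffices to show that $E'$ is $H$-porous. Fix $\lambda_0\in E'$ and such an overlap $(\ii,\jj)$. Let $P$ and $q$ be as in Definition~\ref{def:unfold}. Quantities without an argument are taken at $\lambda_0$.

\smallskip\noindent\textbf{Step 1: choice of the words.}
If $P(H)=\R^d$, put $\delta_n:=2^{-n}$, let $\ii|k_n$ and $\jj|l_n$ be the shortest prefixes with $r_{\ii|k_n},r_{\jj|l_n}\leq\delta_n$, and let $a_0,b_0$ be empty. Otherwise $d=1$ and $P(H)$ is a closed half-line. Exchanging $\ii$ and $\jj$ if necessary, we assume that $P(H)=[0,\infty)$, and we take $a_0,b_0,k_n,l_n,\delta_n$ from Fact~\ref{fact:side}.

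Apply Fact~\ref{fact:match}, with $\eps/2$, to the words $(\ii|k_n)a_0$ and $(\jj|l_n)b_0$. With the resulting $a,b$ and an integer $L\geq0$ put
\[
\hat u_n:=(\ii|k_n)\,a_0\,a\,1^L,\qquad\hat v_n:=(\jj|l_n)\,b_0\,b\,1^L.
\]
The points $x_{\hat u_n}$ and $x_{\hat v_n}$ are within $O(\delta_n)$ of $\Pi(\ii)=\Pi(\jj)$. So along a subsequence, which does not depend on $L$,
\begin{equation}\label{eq:limits}
\delta_n^{-1}D_{\hat u_n}\to A_1,\qquad\delta_n^{-1}D_{\hat v_n}\to A_2,\qquad\delta_n^{-1}(x_{\hat v_n}-x_{\hat u_n})\to z,
\end{equation}
where $A_1,A_2$ are invertible and $\|A_1^{-1}A_2-I\|\leq\eps/2$. Increasing $L$ by one multiplies $A_1$ and $A_2$ on the right by $D_1$. It changes neither $z$ nor $\|A_1^{-1}A_2-I\|$. In the half-line case $z\leq-c$, and we fix $L$ so large that $A_1e-z>0$. In the other case we take $L=0$. In both cases there is $h\in H$ with
\begin{equation}\label{eq:h}
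P(h)=A_1e-z.
\end{equation}

\smallskip\noindent\textbf{Step 2: moving the parameter.}
Put $t_n:=\delta_n^{1/q}$. Suppose that $E'$ is not porous at $\lambda_0$ in direction $h$. Then there are $h_n\to h$ with $\lambda_n:=\lambda_0+t_nh_n\in E'$. For every $\lambda$ we have
\[
x_{\hat v_n}(\lambda)-x_{\hat u_n}(\lambda)=f_{\ii,\jj}(\lambda)+f_{\jj,\hat v_n\one}(\lambda)-f_{\ii,\hat u_n\one}(\lambda).
\]
The words $\ii|k_n$, $\jj|l_n$, $\hat u_n$, $\hat v_n$ have length $O(\log(1/\delta_n))$, and they begin with $w$ for large $n$. So stability applies to each of the four sequences. When $\lambda_0$ is replaced with $\lambda_n$, the last two terms above change by $o(\delta_n)$, and so do $D_{\hat u_n}$ and $D_{\hat v_n}$. The first term changes from $0$ to $\delta_n(P(h)+o(1))$. By \eqref{eq:limits} and \eqref{eq:h},
\[
\frac{D_{\hat u_n}(\lambda_n)}{\delta_n}\to A_1,\qquad\frac{D_{\hat v_n}(\lambda_n)}{\delta_n}\to A_2,\qquad\frac{x_{\hat v_n}(\lambda_n)-x_{\hat u_n}(\lambda_n)}{\delta_n}\to A_1e.
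\]
Thus $(\hat u_n,\hat v_n)$ is an $(e,\eps)$-pair at $\lambda_n$ for large $n$. This contradicts $\lambda_n\in E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:holder} and Propositions~\ref{prop:key} and~\ref{prop:heavy} give the first assertion. The second follows from the first and Fact~\ref{fact:zero}.
\end{proof}

\subsection{Proof of the facts used in Proposition~\ref{prop:key}}\label{sec:facts}

\begin{proof}[Proof of Fact~\ref{fact:match}]
Let $x\in\Lambda$ be the common limit. The sets $S_{u_n}(V)$ and $S_{v_n}(V)$ shrink to $x$. Pass to a subsequence along which $\delta_n^{-1}DS_{u_n}(x)\to M_1$ and $\delta_n^{-1}DS_{v_n}(x)\to M_2$. These are invertible similarity matrices. By \eqref{eq:bd}, the limits are unchanged if $x$ is replaced with points tending to $x$.

The matrices $M_1M_2$ and $M_2M_1$ have the same norm $\kappa$, so they equal $\kappa O_1$ and $\kappa O_2$ with $O_1,O_2$ orthogonal. In the compact group $O(d)\times O(d)$, positive powers of $(O_1,O_2)$ come arbitrarily close to the identity. So there is $N\geq1$ with
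\[
\|(M_1M_2)^{-N}(M_2M_1)^N-I\|<\eps/2.
\]
For an index $l$ of the subsequence put
\[
a:=v_l(u_lv_l)^{N-1}u_l,\qquad b:=u_l(v_lu_l)^{N-1}u_l.
\]
Each of $u_na$ and $v_nb$ consists of $2N+1$ blocks and ends with the block $u_l$. In the chain rule, the derivative of each of the first $2N$ blocks is evaluated at a point of $S_{u_l}(V)\cup S_{v_l}(V)$. Therefore, as $n,l\to\infty$,
\begin{align*}
D_{u_na}&=\delta_n\delta_l^{2N-1}\big((M_1M_2)^N+o(1)\big)D_{u_l},\\
D_{v_nb}&=\delta_n\delta_l^{2N-1}\big((M_2M_1)^N+o(1)\big)D_{u_l}.
\end{align*}
Conjugation by $D_{u_l}$ preserves norms, so any sufficiently large fixed $l$ works.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:extreme}]
Write $y_-:=\min\Lambda$, $y_+:=\max\Lambda$ and $\Omega_\pm:=\Pi^{-1}(y_\pm)$. The maps are strictly monotone, so if $\Pi(\om)\in\{y_-,y_+\}$, then $\Pi(\sigma\om)\in\{y_-,y_+\}$. Form the graph on $\{-,+\}$ which has an edge labelled $k$ from $s$ to $s'$ whenever $y_s=S_k(y_{s'})$. Then $\Omega_s$ is the set of label sequences of the infinite paths starting at $s$. There are finitely many such graphs. Hence only finitely many sets occur as $\Omega_\pm$ when $\lambda$ varies.

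Fix two of these sets $\Omega,\Omega'$ and two words $u,v$. Let $G$ be the set of those $\lambda$ for which $\Pi_\lambda$ is constant on $u\Omega\cup v\Omega'$ and some overlap in $u\Omega\times v\Omega'$ unfolds. The countably many sets $G$ cover the parameters in question. If $\lambda_0\in G$ and $(\ii,\jj)\in u\Omega\times v\Omega'$ unfolds at $\lambda_0$, then $f_{\ii,\jj}$ vanishes on all of $G$. So $G$ is $H$-porous by Fact~\ref{fact:zero}.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:side}]
Assume that no shift of $\jj$ is mapped to $\min\Lambda$ or $\max\Lambda$. If this holds for $\ii$ instead, exchange the roles of $\ii$ and $\jj$, and of left and right, in what follows. Let $y_l\in\{\min\Lambda,\max\Lambda\}$ be closest to $\Pi(\sigma^l\jj)$, and let $\Delta_l>0$ be the distance between these two points.

Suppose that $\Delta_l\to0$. Then $|S_{j_{l+1}}(y_{l+1})-y_l|\leq\rho\Delta_{l+1}+\Delta_l\to0$. The left-hand side takes finitely many values, so it vanishes for large $l$. For those $l$ we get $\Delta_l\leq\rho\Delta_{l+1}$, which is impossible for a positive sequence tending to $0$.

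Hence there are $c_0>0$ and $l_n\to\infty$ with $\Delta_{l_n}\geq2c_0$. We may assume that all the maps $S_{\jj|l_n}$ have the same orientation. Choose $b_0$ so that $S_{b_0}(\Lambda)$ lies within $c_0$ of $\min\Lambda$ if they are increasing, and within $c_0$ of $\max\Lambda$ otherwise. Put $\delta_n:=r_{\jj|l_n}$. By the mean value theorem and \eqref{eq:bd}, there is $c>0$ with
\[
\max S_{(\jj|l_n)b_0}(\Lambda)\leq\Pi(\jj)-2c\delta_n.
\]
Let $a_0$ be empty, and let $k_n$ be minimal with $\diam S_{\ii|k_n}(\Lambda)\leq c\delta_n$. As $\Lambda$ is not a singleton, $r_{\ii|k_n}\asymp\delta_n$. The set $S_{\ii|k_n}(\Lambda)$ contains $\Pi(\ii)=\Pi(\jj)$, and the required inequality follows.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:translation}}

We use the telescoping estimate of \cite[Lemma 2.14]{BKRS}. Consider an overlap with $i_1\neq j_1$, say $i_1=1$ and $j_1=2$. By \eqref{eq:var}, $f_{\ii,\jj}$ has a derivative $P(h)=\sum_kM_kh_k$ with $\|M_1+I\|\leq a_1$ and $\|M_2-I\|\leq a_2$, where
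\[
a_k:=\sum_{n\geq2,\ i_n=k}\rho_{i_1}\cdots\rho_{i_{n-1}}+\sum_{n\geq2,\ j_n=k}\rho_{j_1}\cdots\rho_{j_{n-1}}.
\]
The sum $\sum_k(1-\rho_k)a_k$ telescopes to $\rho_1+\rho_2$, which is less than $(1-\rho_1)+(1-\rho_2)$. So $a_1<1$ or $a_2<1$, and one of $M_1,M_2$ is invertible. Thus $P$ is onto, and Theorem~\ref{thm:main} applies.\qed

\section{Transversal families, proof of Theorem~\ref{thm:trans}}\label{sec:trans}

Here we know only that each single point $\Pi_\lambda(\ii)$ moves smoothly, so Lemma~\ref{lem:holder} is not available. We recover stability from Baire's theorem in $\Sigma$. For $K\in\mathbb N$, let $E_K$ be the set of those $\lambda\in\operatorname{int}B$ for which $\Lambda^\lambda$ is not a singleton and each $(S_k^\lambda)'$ has $\alpha$-H\"older constant at most $K$.

\begin{lemma}\label{lem:baire}
There is a word $w$ such that the family is stable on every $E_K$ with prefix $w$.
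\end{lemma}

\begin{proof}
For $M\in\mathbb N$, the set of those $\om$ for which $\lambda\mapsto\Pi_\lambda(\om)$ is $M$-Lipschitz on $B$ is closed. These sets cover $\Sigma$, so one of them contains a cylinder. That is, for some $w$ and $M$, all the functions $\pi_\lambda(\om):=\Pi_\lambda(w\om)$ are $M$-Lipschitz in $\lambda$.

On the interval $S^\lambda_w(V)$ define $T_k^\lambda:=S_w^\lambda\circ S_k^\lambda\circ(S_w^\lambda)^{-1}$. Then $T_k^\lambda(\pi_\lambda(\om))=\pi_\lambda(k\om)$. Uniformly in $\lambda\in E_K$, the derivatives of these maps are $\alpha$-H\"older and are bounded away from $0$ and $\infty$ in absolute value. Put
\[
Q_k^\lambda(\om,\ta):=\frac{\pi_\lambda(k\ta)-\pi_\lambda(k\om)}{\pi_\lambda(\ta)-\pi_\lambda(\om)},
\]
which we read as $(T^\lambda_k)'(\pi_\lambda(\om))$ if the denominator is zero. Fix $\lambda_0\in E_K$. We claim that for $\lambda\in E_K$ with $t:=\|\lambda-\lambda_0\|>0$ small, uniformly in $\om$ and $\ta$,
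\begin{equation}\label{eq:Q}
Q_k^\lambda(\om,\ta)=Q_k^{\lambda_0}(\om,\ta)+O(t^{\alpha/2}).
\end{equation}

\noindent\textbf{Case I.} Assume that $|\pi_{\lambda_0}(\ta)-\pi_{\lambda_0}(\om)|\geq\sqrt t$. From $\lambda_0$ to $\lambda$ the numerator and the denominator change by at most $2Mt$. So the quotient changes by $O(\sqrt t)$.

\noindent\textbf{Case II.} Assume the opposite. Let $n$ be maximal with $\diam S^{\lambda_0}_{w(\om|n)}(\Lambda^{\lambda_0})\geq2\sqrt t$. This diameter is $O(\sqrt t)$, so there is $\ta'$ with
\[
\sqrt t\leq|\pi_{\lambda_0}(\ta')-\pi_{\lambda_0}(\om)|=O(\sqrt t).
\]
For both $\mu=\lambda_0$ and $\mu=\lambda$, the points $\pi_\mu(\om)$, $\pi_\mu(\ta)$, $\pi_\mu(\ta')$ lie in an interval of length $O(\sqrt t)$. Hence $Q_k^\mu(\om,\ta)=Q_k^\mu(\om,\ta')+O(t^{\alpha/2})$ by the mean value theorem. Case~I applies to $(\om,\ta')$, and \eqref{eq:Q} follows.

For $g=wv$ with $v=v_1\dots v_N$ put
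\[
R_g^\lambda(\om,\ta):=\prod_{l=1}^NQ^\lambda_{v_l}(v_{l+1}\dots v_N\om,\ v_{l+1}\dots v_N\ta).
\]
This is the difference quotient of $T^\lambda_v$ at $\pi_\lambda(\om)$ and $\pi_\lambda(\ta)$. Thus $R_g^{\lambda_0}=O(r_g(\lambda_0))$, and
\[
f_{g\om,g\ta}(\lambda)=R_g^\lambda(\om,\ta)\big(\pi_\lambda(\ta)-\pi_\lambda(\om)\big),\qquad D_g(\lambda)=R_g^\lambda(\one,\one)\,D_w(\lambda).
\]
For $\lambda_n$ and $g_n$ as in Definition~\ref{def:stable}, \eqref{eq:Q} gives $R_{g_n}^{\lambda_n}/R_{g_n}^{\lambda_0}\to1$ uniformly. Also $\pi_{\lambda_n}\to\pi_{\lambda_0}$ uniformly. So it only remains to check that $D_w(\lambda_n)\to D_w(\lambda_0)$.

Since $\Lambda^{\lambda_0}$ has no isolated points, we can choose $\om$ with $f_{\one,\om}(\lambda_0)$ non-zero and as small as we like. The quotient $f_{w\one,w\om}(\lambda)/f_{\one,\om}(\lambda)$ is continuous at $\lambda_0$. For $\lambda\in E_K$ near $\lambda_0$ it differs from $D_w(\lambda)$ by at most $C|f_{\one,\om}(\lambda)|^\alpha$, where $C$ does not depend on $\lambda$ or $\om$. The convergence follows.
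\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
The sphere $\partial B$ is porous, so we work in $U=\operatorname{int}B$. By \eqref{eq:trans} and Fact~\ref{fact:zero}, the parameters with an exact overlap form a $\sigma$-porous set. They include those whose attractor is a singleton, so all the others lie in $\bigcup_KE_K$.

Let $\lambda_0\in E_K$ fail the SSP, and take an overlap with $i_1\neq j_1$. The function $f_{w\ii,w\jj}$ is $\mathcal C^1$ and vanishes at $\lambda_0$, and $|f_{w\ii,w\jj}|\geq\beta^{|w|}|f_{\ii,\jj}|$ on $B$. So its gradient at $\lambda_0$ is not zero, and $(w\ii,w\jj)$ unfolds. Lemma~\ref{lem:baire} and Propositions~\ref{prop:key} and~\ref{prop:heavy} complete the proof.
\end{proof}

\section{Typical conformal IFSs, proof of Theorem~\ref{thm:space}}\label{sec:space}

We regard $\Theta$ as a H\"older family parametrised by itself. Our task is to unfold overlaps by polynomials.

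\begin{proof}[Proof of Theorem~\ref{thm:space} on the line]
Call $(i_n,\Pi(\sigma^n\ii))$ the $n$-th \texttt{step} of $\ii$. By \eqref{eq:var}, the derivative of $f_{\ii,\jj}$ at $\cS$ is
\[
P(h)=\int h_k(y)\,d\nu(k,y),
\]
where $\nu$ is a finite signed measure on $\{1,\dots,m\}\times\overline V$. It is a sum of point masses, one for each step of $\ii$ and of $\jj$, and the first step of $\jj$ has weight $1$. By the Weierstrass theorem, an overlap unfolds as soon as $\nu\neq0$. This is the case if the first step of $\jj$ differs from all the other steps of the two sequences.

Suppose that the SSP fails, say $x\in S_a(\Lambda)\cap S_b(\Lambda)$ for symbols $a\neq b$. For each $y\in\Lambda$ choose a symbol $\kappa(y)$ with $y\in S_{\kappa(y)}(\Lambda)$, in such a way that $\kappa(x)=a$. Put $T(y):=S_{\kappa(y)}^{-1}(y)$. Then $\kappa(y)\kappa(Ty)\kappa(T^2y)\dots$ is a coding of $y$, and each of its steps $(k,y')$ satisfies $\kappa(S_k(y'))=k$. Let $\ii$ be this coding of $x$, and let $\jj$ be the symbol $b$ followed by this coding of $S_b^{-1}(x)$. The first step of $\jj$ is the only step of $\ii$ or $\jj$ which violates $\kappa(S_k(y'))=k$. So $(\ii,\jj)$ unfolds. By Theorem~\ref{thm:main}, outside a $\sigma$-$H$-porous set every system without the SSP overlaps heavily.

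It remains to treat exact overlaps. If $\Lambda$ is a singleton, then $(\one,2\one)$ is an overlap, and it unfolds by the same criterion. So these systems form an $H$-porous set by Fact~\ref{fact:zero}. Now let $\cS\in E_{u,v}$, see \eqref{eq:EO}, with $\Lambda$ not a singleton. As $\Lambda$ has no isolated points, $S_u'=S_v'$ on $\Lambda$. As $\Lambda$ is infinite, we can choose $\om$ so that $x:=\Pi(u\om)=\Pi(v\om)$ is not fixed by $S_g$ for any non-empty prefix $g$ of $u$ or $v$.

In the measure $\nu$ of the pair $(u\om,v\om)$, the contributions of the common tail $\om$ cancel, because $S_u'=S_v'$ at $\Pi(\om)$. There remain the first $|u|$ steps of $u\om$ and the first $|v|$ steps of $v\om$. The two first steps differ, since $u_1\neq v_1$. If a remaining $n$-th step with $n\geq2$ were equal to the first step of $v\om$, then $x$ would be fixed by the map of the corresponding prefix of length $n-1$. Hence $\nu\neq0$. By Fact~\ref{fact:zero}, $E_{u,v}$ is porous at $\cS$ in a direction from $H$.
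\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space} in the plane]
Let $Y_1\supset Y$ be the Banach space of tuples which are $\mathcal C^1$ on $\overline V$ and holomorphic on $V$. Then $H$ is dense in $Y_1$. Indeed, by convexity a dilation about a point of $V$ approximates any such function by one holomorphic near $\overline V$, and Runge's theorem applies to the latter.

Consider the convex open set
\[
W:=\{\cS\in Y_1:\ S_k(\overline V)\subset V\text{ and }\|S_k'\|_\infty<1\text{ for all }k\}\supset\Theta.
\]
On $W$, the function $\cS\mapsto\Pi_\cS(\ii)$ is a locally uniform limit of the holomorphic functions $\cS\mapsto S_{\ii|n}(x)$, so it is holomorphic. The set $W$ contains tuples of distinct constant maps, and there $f_{\ii,\jj}\neq0$ whenever $i_1\neq j_1$. Hence at each of its zeros $f_{\ii,\jj}$ has a first non-zero Taylor term $P$. This is a complex homogeneous polynomial, continuous on $Y_1$. By density it does not vanish on $H$, and so $P(H)=\CC$. Thus all overlaps with $i_1\neq j_1$ unfold, and Theorem~\ref{thm:main} applies.
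\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:space}]
Part (a) is Fact~\ref{fact:small}(a), since $\Theta\cap F$ is open in $F$. For (b), take $G_l$ and $h_l$ from Fact~\ref{fact:small}(b), and let $N$ bound the degrees of the entries of $h_l$. Condition on the $\xi_{k,n}$ with $n>N$. By Fubini's theorem, the values of the remaining coefficients for which $\cS+\mathcal R\in G_l$ form a Lebesgue null set. These coefficients have a joint density, so $\cS+\mathcal R\in G_l$ with probability zero.
\end{proof}

\section{Examples, proof of Theorem~\ref{thm:sharp}}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(a)]
Use the alphabet $\{0,1,3,\star\}$, and for $0<\lambda<1/200$ put
\[
S_a(x):=\frac{x+a}7\quad(a=0,1,3),\qquad S_\star(x):=r(\lambda)x+\lambda.
\]
Here $r$ is a $\mathcal C^\infty$ function with $0\leq r'\leq6$ which equals $7^{-N}$ on $7^{-N}[\frac3{14},\frac5{14}]$ for each $N\geq2$. It exists because the mean slope needed between consecutive intervals is $21/4$. We have $r\leq1/49$ and $\Lambda\subset J:=[0,\frac12]$. The intervals $S_k(J)$ are at least $1/14$ apart, except for $S_\star(J)\subset S_0(J)$. Moreover,
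\[
\frac{d}{d\lambda}\Pi_\lambda(\ii)=\sum_{n:\ i_n=\star}S'_{\ii|(n-1)}\cdot\big(1+r'(\lambda)\Pi_\lambda(\sigma^n\ii)\big),
\]
and each bracket lies in $[1,4]$. This derivative is at least $1$ if $i_1=\star$, and at most $4\sum_{n\geq1}7^{-n}=2/3$ if $i_1=0$. So the family is transversal with $\zeta=1/14$.

Fix $N\geq3$ and let $\lambda=7^{-N}t$, where
\[
t=\sum_{n\geq1}c_n7^{-n},\qquad c_n\in\{-3,\dots,3\},\qquad c_n=2\ \text{ if }n\equiv1\pmod{N-1}.
\]
These $t$ lie in $[\frac3{14},\frac5{14}]$ and form a set of Hausdorff dimension $1-1/(N-1)$. As $N$ is arbitrary, it suffices to show that each such $\lambda$ has the WSP but not the SSP. Write $c_n=\omega_n-\tau_n$ with $\omega_n,\tau_n\in\{0,1,3\}$. Then $\Pi(0^N\om)=\Pi(\star\ta)$, so the SSP fails.

The tails $t_k:=\sum_{n\geq1}c_{k+n}7^{-n}$ satisfy $7^{-N}\leq|t_k|<1/2$, because any $N-1$ consecutive digits include a $2$. We claim that for different words $u,v$ with the same ratio $7^{-n}$,
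\begin{equation}\label{eq:sep}
7^n|S_v(0)-S_u(0)|\geq7^{-N}.
\end{equation}
This gives the WSP, since the maps in a set $\Phi(x,R)$ have boundedly many ratios, all comparable to $R$.

To prove \eqref{eq:sep}, cancel the common prefix of $u$ and $v$. Observe that $S_\star=S_0^{N-1}\circ S_t$ with $S_t(x):=(x+t)/7$. Replacing each $\star$ by $0^{N-1}t$ turns $u$ and $v$ into strings $a_1\dots a_n$ and $b_1\dots b_n$ over $\{0,1,3,t\}$, in which every $t$ is preceded by $N-1$ zeros. Let
\[
y_0:=0,\qquad y_l:=7y_{l-1}+b_l-a_l,
\]
so that $y_n=7^n(S_v(0)-S_u(0))$. We may assume that $|y_n|\leq1/2$. Then $|y_l|\leq1/2$ for all $l$, by backward induction. Also $S_u(J)$ meets $S_v(J)$, so we may assume that $u_1=0$ and $v_1=\star$. Now $b_1\dots b_N=0^{N-1}t$, and none of $a_1,\dots,a_N$ equals $t$. The bound on $y_l$ forces $a_1=\dots=a_N=0$, and so $y_N=t_0$.

We show by induction on $k$, for $1\leq k\leq n-N$, that
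\[
a_{N+k},b_{N+k}\in\{0,1,3\},\qquad a_{N+k}-b_{N+k}=c_k,\qquad y_{N+k}=t_k.
\]
For $k=1$ we have $b_{N+1}\neq t$ because $b_N\neq0$, and $a_{N+1}\neq t$ because $a_{N+1}\geq7t-1/2\geq1$. For $k\geq2$ there is $l\geq1$ with $k-N+1\leq l<k$ and $c_l=2$. Then $(a_{N+l},b_{N+l})=(3,1)$, so again neither $a_{N+k}$ nor $b_{N+k}$ equals $t$. In both cases
\[
y_{N+k}-t_k=c_k-(a_{N+k}-b_{N+k})
\]
is an integer of absolute value less than $1$, hence zero. Thus $y_n=t_{n-N}$, which proves \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(b)]
For $\lambda\in(0,\frac19)^{d-1}$ take the maps
\[
S_a(x):=\frac{x+a}3\quad(a\in\{0,2\}^d),\qquad S_\star(x):=\frac x9+\Big(\lambda,\frac13\Big).
\]
They send the open unit cube to disjoint subsets of itself. This is the open set condition. It implies the WSP and that $\dim_{\rm A}\Lambda$ is the similarity dimension, see \cite{FHOR}. That dimension is less than $d$, because $(2/3)^d+9^{-d}<1$.

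Let $C$ be the middle-third Cantor set. Since $\Lambda\supset C^d$, the set $S_0(\Lambda)$ contains $(C/9)^{d-1}\times\{\frac13\}$, and $S_\star(\Lambda)$ contains its translate by $(\lambda,0)$. These two sets meet, as $C-C=[-1,1]$. So the SSP fails for every $\lambda$.

Finally consider any overlap. Removing a common prefix multiplies $f_{\ii,\jj}$ by a non-zero constant, so we may assume that $i_1\neq j_1$. One of these two symbols is $\star$, say $j_1$. Then $Df_{\ii,\jj}(h)=(ch,0)$ with $c\geq1-\sum_{n\geq1}3^{-n}=1/2$, and the rank is $d-1$.
\end{proof}

\end{document}
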